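\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gib}{\mathcal{G}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\isdef}{\triangleq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Approach to equilibrium and Fourier's law\\ in a reversible cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
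Reversible cellular automata (CA) that conserve an energy are used as models of isolated thermodynamic systems. In simulations they relax to Gibbs equilibrium and conduct heat. It has been an open problem to prove the approach to equilibrium for any CA with a non-trivial conservation law.

For every integer-valued finite-range Hamiltonian on $\ZZ^d$, $d\geq2$, we construct a reversible, energy-conserving CA with finitely many auxiliary bits per site, and we prove both properties for it. Every full-support Bernoulli measure, and every ergodic finite-range Gibbs measure, whose energy lies in an explicit interval is carried to the states of maximal entropy with that energy, along a set of times of density one. Under diffusive scaling, the energy follows a nonlinear heat equation. Phase transitions are allowed. The main step is an entropy argument, modelled on one for CA subject to noise, which shows that a deterministic CA can take the place of the noise.

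\medskip
\noindent\emph{Keywords:} reversible cellular automata, conservation laws, Gibbs measures, randomization, hydrodynamic limit, entropy method

\smallskip
\noindent\emph{MSC2020:} 37B15; 37A60; 82C05; 60K35

\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Place a symbol from a finite alphabet at each site of $\ZZ^d$, and let all the symbols evolve in parallel under one deterministic local rule. If the resulting \emph{cellular automaton} (CA) is invertible and conserves an energy, it imitates an isolated mechanical system. Thermodynamics then makes two predictions. A homogeneous initial state should relax to the state of maximal entropy compatible with its energy (the second law). A slowly varying energy profile should follow a heat equation (Fourier's law).

Both predictions are supported by simulations, for instance of the Q2R automaton~\cite{Vic84}, of the deterministic Ising dynamics of Creutz~\cite{Cre86} and of the automata of Takesue~\cite{Tak90}. The mathematical problem of approach to equilibrium within an energy level is discussed by Kari and Taati~\cite[Sec.~4.4]{KarTaa15} and by Taati~\cite{Taa15}. To our knowledge, it has not been solved for any CA whose energy is non-trivial.

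Without a conservation law, the equilibrium is the uniform Bernoulli measure, and convergence towards it is called \emph{randomization}. It was discovered for the XOR automaton by Miyamoto and Lind~\cite{Miy79,Lin84}. It was then established for many algebraic CA~\cite{MaaMar99,PivYas04}, and characterized for abelian CA by Hellouin de Menibus, Salo and Theyssier~\cite{HelSalThe20}. A recent quantum counterpart concerns Clifford automata~\cite{KapRad26}.

Fourier's law is also a long-standing problem for deterministic systems~\cite{BonLebRey00}. Diffusion has been derived for independent particles among scatterers~\cite{BunSin81,Lef15} and for exactly solvable automata with infinitely many conservation laws~\cite{MedKloPro17}. Closest to our setting are the results of Bricmont and Kupiainen~\cite{BriKup13} and of Canestrari, Liverani and Olla~\cite{CanLivOll23}, where the energy exchanges are driven by chaotic maps attached to the sites. There, each site stores a real number and hence an unlimited supply of random digits. A finite alphabet offers no such supply.

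Ergodicity becomes much more tractable when noise is added, as is well known for Hamiltonian systems~\cite{OllVarYau93,FriFunLeb94}. For CA, Marcovici, Sablik and Taati~\cite[Sec.~4]{MarSabTaa19} proved that a surjective CA with positive additive noise carries every shift-invariant measure to the uniform one (see also~\cite{MarTaa26}). Their proof compares two entropies in a large box. The CA can only act on the entropy through the boundary, while any failure of equilibrium lets the noise contribute a term proportional to the volume.

We use this comparison to dispense with the noise. The system is driven by a \emph{bath}, which is another reversible CA, whose contents travel faster than any signal in the system. The bath cannot simulate independent noise, since a space-time cube of side $n$ holds only $O(n^d)$ random bits rather than $n^{d+1}$. However, in a stationary state, a box of the system has only $o(n^d)$ information about the bath outside it. Any ability of the system to anticipate the bath would contribute a volume term, so there is none. By reversibility, the system cannot remember the bath either. These two facts suffice to classify the stationary states, and from there we obtain the second law and Fourier's law.

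Our automata are built for the purpose, and the bath is not affected by the system. We prove nothing about Q2R itself.

Section~\ref{sec:prelim} defines the automata and summarizes the results. The proofs are grouped by method: entropy (Sec.~\ref{sec:entropy}), Fourier analysis (Sec.~\ref{sec:fourier}) and the $H^{-1}$ norm (Sec.~\ref{sec:heat}). Section~\ref{sec:open} lists open problems.

\section{Preliminaries and results}
\label{sec:prelim}

\subsection{Notation and terminology}

Throughout, $d\geq2$. The unit vectors of $\ZZ^d$ are $\e_1,\ldots,\e_d$, distances are taken in the maximum norm, and $B_n\isdef[-n,n]^d\cap\ZZ^d$. The shift is $(\sigma^xY)_y\isdef Y_{x+y}$. A CA has \emph{radius} $r$ if the new symbol at $x$ depends only on the symbols in $x+B_r$. It is \emph{reversible} if it is bijective, and its inverse is then a CA. The word \emph{ergodic} always refers to the shifts. We write $h(\rho)$ for the entropy per site of a shift-invariant measure $\rho$.

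Measures carry the weak topology. A sequence $(\nu_t)$ \emph{converges in density} to a set of measures if its distance to that set tends to zero along a set of times of density one. The next observation is standard when $\mathcal K$ is a single point (see~\cite{HelSalThe20}).

\begin{lemma}\label{lem:density}
Let $\mathcal K$ be a closed set of shift-invariant measures. Suppose that a shift-invariant measure lies in $\mathcal K$ if and only if almost all its ergodic components do. If $(\nu_t)$ are shift-invariant and all limit points of $\frac1T\sum_{t<T}\nu_t$ lie in $\mathcal K$, then $(\nu_t)$ converges to $\mathcal K$ in density.
\end{lemma}
\begin{proof}
Let $\Pi$ be a limit point of $\frac1T\sum_{t<T}\delta_{\nu_t}$. Its barycentre lies in $\mathcal K$. By uniqueness of the ergodic decomposition, $\Pi$-almost every measure has almost all its components in $\mathcal K$, so $\Pi(\mathcal K)=1$. Hence the Ces\`aro means of the distance from $\nu_t$ to $\mathcal K$ tend to zero.
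\end{proof}

\subsection{Energy and equilibrium}
\label{sec:equilibrium}

Let $S$ be a finite set of \emph{spins}, and let $\varphi:S^{\ZZ^d}\to\{0,\ldots,M\}$ depend on finitely many sites. The Hamiltonian is the formal sum of the terms $\varphi_x(s)\isdef\varphi(\sigma^xs)$. Following Creutz~\cite{Cre86}, we add a kinetic energy. Fix an integer $K>M$ and give each site a \emph{demon} $\eta_x\in\{0,1\}^K$. For a configuration $Y=(s,\eta)$, the kinetic and total energies at $x$ are
\[
k_x\isdef\sum_{l=1}^K\eta_{x,l},\qquad u_x\isdef\varphi_x(s)+k_x .
\]
Their means under a shift-invariant measure $\rho$ are written $k(\rho)$ and $u(\rho)$.

For $\beta\in\RR$, let $\Gib_\beta$ be the set of shift-invariant Gibbs measures for $\beta\sum_xu_x$. Under such a measure, the spins are Gibbs for $\beta\sum_x\varphi_x$. The demon bits are independent of the spins and of each other, with mean $1/(1+e^\beta)$. We use the following classical facts~\cite[Chaps.~14--16]{Geo11}.
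\begin{itemize}
\item The set $\Gib_\beta$ is closed, and a shift-invariant measure lies in it if and only if almost all its ergodic components do.
\item The elements of $\Gib_\beta$ are the maximizers of $h(\rho)-\beta u(\rho)$. The analogous statement holds for every finite-range Hamiltonian.
\item The maximum $P(\beta)$ is convex, with subdifferential $\{-u(\rho):\rho\in\Gib_\beta\}$.
\end{itemize}

Let $\beta<\beta'$, $\rho\in\Gib_\beta$ and $\rho'\in\Gib_{\beta'}$. The variational principle for the spins gives $\rho(\varphi)\geq\rho'(\varphi)$, and therefore
\begin{equation}\label{eq:monotone}
u(\rho)-u(\rho')\geq k(\rho)-k(\rho')>0 .
\end{equation}
Now let $a\in(M,K)$. Taking all demons empty or all full shows that $P(\beta)\geq-\beta M$ for $\beta>0$ and $P(\beta)\geq-\beta K$ for $\beta<0$. Thus $P(\beta)+\beta a$ attains its minimum, and at a minimizer $\Gib_\beta$ contains a measure of energy $a$. By~\eqref{eq:monotone}, only one value $\beta=\beta(a)$ has this property, and the function
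\[
\Theta(a)\isdef\frac{K}{1+e^{\beta(a)}}
\]
is non-decreasing and $1$-Lipschitz on $(M,K)$.

\subsection{A deterministic model of noise}
\label{sec:model}

Using one CA as a source of random bits for another is an old practice in simulations~\cite{TofMar87}. We need a specific version of it. Let $\Sigma$ be a finite alphabet, and let $F_0$ be a reversible CA on $\Sigma^{\ZZ^d}$ such that $F_0$ and $F_0^{-1}$ have radius $r_0$. Fix $R\geq1$ and permutations $g_1,\ldots,g_J$ of $\Sigma^{B_R}$, called \emph{gates}. A gate acts on $\Sigma^{\ZZ^d}$ by changing the pattern on $B_R$. Set
\[
r\isdef3R+r_0,\qquad v\isdef6r .
\]

\paragraph{The bath.}
The bath consists of four \emph{streams}, indexed by $\xi\in\{\pm\e_1,\pm\e_2\}$. Each stream has $2J$ \emph{layers}, and each layer has two bits at every site. We cut the layers of the streams $\pm\e_1$ into lines parallel to $\e_2$, and those of the streams $\pm\e_2$ into lines parallel to $\e_1$. The content of one such line is a \emph{wire}. It is a pair $(a,b)$ of binary sequences, and it lies in a hyperplane orthogonal to $\xi$.

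In one time step, each wire of the stream $\xi$ is translated by $v\xi$ and transformed by
\[
\Phi(a,b)_i\isdef(b_i,\;a_i+b_{i+1})\pmod 2 .
\]
The map $\Phi$ is the reversible CA studied by Maass and Mart\'inez~\cite{MaaMar99}. This defines a reversible CA $D$ on the space $\Omega$ of bath configurations. It preserves the uniform Bernoulli measure $\lambda$ on $\Omega$.

\paragraph{The coupling.}
For $\omega\in\Omega$, define the \emph{control} $c_x(\omega)\in\FF_2^{2J}$ as follows. Its coordinate $\alpha$ is the sum, over the four streams, of the first bit of layer $\alpha$ at $x$. The site $x$ \emph{calls} the gate $g_\alpha$ if the non-zero coordinates of $c_x$ are exactly $\alpha$ and $J+\alpha$. The call is \emph{granted} if no other site within distance $2R$ makes a call.

Let $\Gamma_c$ be the map that applies the called gate on $x+B_R$ for every $x$ with a granted call. These cubes are disjoint, so $\Gamma_c$ is a bijection. The \emph{driven automaton} is the reversible CA
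\[
F(\omega,Y)\isdef\big(D\omega,\;F_0\Gamma_{c(\omega)}Y\big)
\qquad\text{on }\X\isdef\Omega\times\Sigma^{\ZZ^d}.
\]
We write $X^t=(\omega^t,Y^t)=F^tX^0$ and $c^t=c(\omega^t)$ for $t\in\ZZ$.

The symbol $Y^{t+1}_x$ is determined by $Y^t$ and $c^t$ on $x+B_r$, and $Y^t_x$ is determined by $Y^{t+1}$ and $c^t$ on $x+B_r$. Iterating gives the following for every $T\geq0$.
\begin{enumerate}
\item[(C$+$)] $Y^t_x$ is a function of $Y^{t-T}$ on $x+B_{rT}$ and of the controls $c^{t-i}$ on $x+B_{ri}$, $1\leq i\leq T$. The wires of the stream $\xi$ that enter these controls lie, at time $t$, in $\{z:z\cdot\xi\geq x\cdot\xi+5r\}$.
\item[(C$-$)] $Y^t_x$ is a function of $Y^{t+T}$ on $x+B_{rT}$ and of the controls $c^{t+i}$ on $x+B_{r(i+1)}$, $0\leq i<T$. The wires of the stream $\xi$ that enter these controls lie, at time $t$, in $\{z:z\cdot\xi\leq x\cdot\xi+r\}$.
\end{enumerate}

We call a measure on $\Sigma^{\ZZ^d}$ \emph{gate-invariant} if it is invariant under the shifts and under each gate. Such a measure is invariant under every $\Gamma_c$, because only finitely many gates affect a given window.

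\paragraph{Initial measures.}
Let $0\leq\theta<1$. A probability measure on $\X$ is \emph{$\theta$-admissible} if, for every finite non-empty set $U$ of bath bits,
\begin{equation}\label{eq:admissible}
\Big|\E\big[(-1)^{\sum_{b\in U}\omega_b}\,\big|\,Y\text{ and the bath bits outside }U\big]\Big|\leq\theta^{|U|}
\end{equation}
almost surely. It is \emph{admissible} if this holds for some $\theta<1$. This is a conditional form of harmonic mixing~\cite{PivYas04}.

Every measure $\lambda\otimes\rho$ is $0$-admissible, however degenerate $\rho$ may be. Every Gibbs measure on $\X$ for a shift-invariant, real-valued, finite-range interaction is also admissible. Indeed, $U$ contains a subset $U'$ of size at least a fixed fraction of $|U|$ whose bits are out of range of each other. Given everything outside $U'$, those bits are independent, with probabilities bounded away from $0$ and $1$, and \eqref{eq:admissible} follows. In particular, all full-support Bernoulli measures on $\X$ are admissible.

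\paragraph{The thermal automaton.}
In the setting of Section~\ref{sec:equilibrium}, take $\Sigma=S\times\{0,1\}^K$, let $F_0$ be the identity, and use the following gates.
\begin{itemize}
\item \emph{Hops.} For $i\leq d$ and $l\leq K$, exchange $\eta_{0,l}$ and $\eta_{\e_i,l}$.
\item \emph{Shuffles.} For $l<K$, exchange $\eta_{0,l}$ and $\eta_{0,l+1}$.
\item \emph{Spin moves.} For each transposition of $S$, let $s'$ be obtained by applying it to $s_0$, and put $\delta_x\isdef\varphi_x(s')-\varphi_x(s)$. Suppose that the first $|\delta_x|$ bits of $\eta_x$ are all $1$ whenever $\delta_x>0$, and all $0$ whenever $\delta_x<0$. Then replace $s$ by $s'$ and complement those bits. Otherwise do nothing.
\end{itemize}
Each gate is an involution. We choose $R$ so that the gates and $u_0$ involve only sites in $B_R$. The resulting driven automaton is the \emph{thermal automaton} of $(\varphi,K)$. Shuffles and spin moves preserve every $u_x$, and hops move energy between neighbours, so the energy is conserved. The device of giving each interaction term its own demon appears in~\cite{AglCasVez09}.

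The bath carries no energy. By the variational principle on $\X$, the shift-invariant measures of maximal entropy among those with energy $a\in(M,K)$ form the set
\[
\mathcal E(a)\isdef\{\lambda\otimes\rho:\rho\in\Gib_{\beta(a)},\ u(\rho)=a\}.
\]

\subsection{Summary of results}

The main results are in the last two rows of the following table.

\begin{center}
\begin{tabular}{|p{0.2\textwidth}|p{0.28\textwidth}|p{0.27\textwidth}|l|}
\hline
\textbf{Automaton} & \textbf{Measure} & \textbf{Conclusion} & \textbf{Reference}\\
\hline\hline
Any driven CA & Invariant in space and time, uniform bath & Product of $\lambda$ and a gate-invariant measure & Thm.~\ref{thm:stationary}\\
\hline
Driven, with single-site gates & Shift-invariant, admissible & Randomization & Cor.~\ref{cor:random}\\
\hline
Thermal & Ergodic, admissible, energy $a\in(M,K)$ & Convergence in density to $\mathcal E(a)$ & Thm.~\ref{thm:second}\\
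\hline
Thermal & Admissible, slowly varying energy & Heat equation $\partial_\tau w=\kappa\Delta\Theta(w)$ & Thm.~\ref{thm:heat}\\
\hline
\end{tabular}
\end{center}

The interval $(M,K)$ contains the energy of every measure in $\Gib_\beta$ whenever $M(1+e^{|\beta|})<K$. Any bounded range of inverse temperatures is therefore covered once $K$ is large enough.

\begin{example}[Lattice gas]
Let $S$ be a single point, $M=0$ and $K=1$. The conserved quantity is a number of particles, and all densities in $(0,1)$ are covered. Every ergodic finite-range Gibbs measure on $\X$ converges in density to the product measure with a uniform bath and the same particle density.
\end{example}

\begin{example}[Ising model]
Let $d=2$ and $S=\{\pm1\}$, and let $\varphi$ count the disagreements on the bonds $\{0,\e_1\}$ and $\{0,\e_2\}$. Then $M=2$, and the critical point is $\beta=\log(1+\sqrt2)$. The choice $K=8$ covers $|\beta|<\log3$, hence both sides of the transition.

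Some restriction on the energy is necessary. If the spins form wide stripes and all demons are empty, then no gate changes anything, although the energy is above its minimum.
\end{example}

\section{Entropy method: stationary measures of driven automata}
\label{sec:entropy}

This section concerns an arbitrary driven automaton.

\begin{theorem}\label{thm:stationary}
Let $\nu$ be a probability measure on $\X$ that is invariant under $F$ and the shifts, and whose bath marginal is $\lambda$. Then $\nu=\lambda\otimes\rho$, where $\rho$ is gate-invariant and $F_0$-invariant.
\end{theorem}

We first show that the law of a window of $Y$ given the bath depends neither on the wires that have yet to arrive nor on those that have left. It is then a continuous function of the bath, so it can be evaluated at atypical baths. In particular, we can evaluate it at a bath that calls a single gate in its whole history. The passage from a vanishing entropy to invariance and then to continuity parallels the invariance principle of Ledrappier and of Avila and Viana~\cite{Led86,AviVia10}.

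Throughout the section, $X^0=(\omega,Y)$ has law $\nu$.

\subsection{Entropy}

We write $H(\cdot\mid\cdot)$ for conditional entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Besides the chain rule and the data processing inequality, we use one consequence of subadditivity. If $Z_1,\ldots,Z_n$ are independent given $\A$, then
\begin{equation}\label{eq:super}
I(W;Z_1,\ldots,Z_n\mid\A)\geq\sum_iI(W;Z_i\mid\A).
\end{equation}
The first lemma provides the boundary term.

\begin{lemma}\label{lem:boundary}
As all sides of a box $Q$ tend to infinity, $H(Y_Q\mid\omega_Q)-H(Y_Q\mid\omega)=o(|Q|)$.
\end{lemma}
\begin{proof}
Let $h_*$ be the infimum of $H(Y_Q\mid\omega)/|Q|$ over all boxes, and let $\varepsilon>0$. By martingale convergence, there are a box $Q'$ and an integer $L$ with $H(Y_{Q'}\mid\omega_{Q'+B_L})\leq(h_*+\varepsilon)|Q'|$. All but $o(|Q|)$ sites of $Q$ are covered by disjoint translates of $Q'$ whose $L$-neighbourhoods lie in $Q$. By subadditivity and shift invariance,
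\[
h_*|Q|\leq H(Y_Q\mid\omega)\leq H(Y_Q\mid\omega_Q)\leq(h_*+\varepsilon)|Q|+o(|Q|).\qedhere
\]
\end{proof}

\subsection{The dependence of the system on the bath}

Let $U_n$ be the set of bath bits consisting, for each $\xi$, of the bits of the stream $\xi$ in the slab $\{z:|z\cdot\xi|\leq n+r\}$. Since $\lambda$ is a product measure, it has the following \emph{intersection property}. If a function of the bath is almost surely determined by each of two sets of bits, then it is almost surely determined by their intersection.

\begin{lemma}\label{lem:slab}
The conditional law of $Y_{B_n}$ given $\omega$ is almost surely determined by the bits in $U_n$.
\end{lemma}
\begin{proof}
Fix $\xi$. Let $\A_t$ be generated by the three other streams and by the wires of the stream $\xi$ that lie at time $t$ in $\{z\cdot\xi\geq-n-r\}$. At time $0$, these wires fill $\{z\cdot\xi\geq-n-r-vt\}$, so $\A_t$ increases with $t$. Let $U$ be a finite set of bits of the stream $\xi$ in $\{z\cdot\xi<-n-r\}$. We claim that
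\[
\delta\isdef I(Y_{B_n};\omega_U\mid\A_0)=0 .
\]

Choose $p\geq1$ such that the bits of $U$ lie in $B_p$. For large $T$, set
\begin{align*}
Z&\isdef\{z\in(2p+1)\ZZ^d\cap B_T:z\cdot\xi=0\},\\
Q&\isdef\{x\in B_{n+(2r+1)T}:|x\cdot\xi|\leq n+2rT\}.
\end{align*}
Let $0\leq t\leq2T$. The variables $\omega^t_{U+z}$, $z\in Z$, are $\A_{t+p}$-measurable. They are independent given $\A_t$, because $\omega^t$ has law $\lambda$. By (C$+$), the pattern $Y^t_{z+B_n}$ is determined by $Y_Q$ and $\A_t$. Using \eqref{eq:super}, data processing, and the invariance of $\nu$, we obtain
\begin{align*}
H(Y_Q\mid\A_t)-H(Y_Q\mid\A_{t+p})
&\geq\sum_{z\in Z}I(Y_Q;\omega^t_{U+z}\mid\A_t)\\
&\geq\sum_{z\in Z}I(Y^t_{z+B_n};\omega^t_{U+z}\mid\A_t)=|Z|\,\delta .
\end{align*}
Sum this over $t=T,T+p,T+2p,\ldots$ up to $2T$. Since $v\geq2r$, the pattern $\omega_Q$ is $\A_T$-measurable. Hence
\[
H(Y_Q\mid\omega_Q)-H(Y_Q\mid\omega)\geq\frac Tp\,|Z|\,\delta .
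\]
The factor $T|Z|/p$ is of order $T^d$, while the left-hand side is $o(T^d)$ by Lemma~\ref{lem:boundary}. This proves the claim. As $U$ is arbitrary, the conditional law of $Y_{B_n}$ given $\omega$ is $\A_0$-measurable.

Now reverse time. Let $\A'_t$ be generated by the three other streams and by the wires of the stream $\xi$ that lie at time $-t$ in $\{z\cdot\xi\leq n+r\}$. At time $0$, these wires fill $\{z\cdot\xi\leq n+r+vt\}$. By (C$-$), the pattern $Y^{-t}_{z+B_n}$ is determined by $Y_Q$ and $\A'_t$. The same computation, with $X^{-t}$ in place of $X^t$ and with $U$ in $\{z\cdot\xi>n+r\}$, shows that the conditional law is $\A'_0$-measurable.

Both statements hold for each of the four streams. The intersection property concludes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
The conditional law of $Y_{B_n}$ given $\omega$ is almost surely determined by finitely many bits of $U_n$.
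\end{lemma}
\begin{proof}
Choose $t$ with $vt-(n+rt+r)>n+r$. By Lemma~\ref{lem:slab} and stationarity, the conditional law of $Y^{-t}_{B_{n+rt}}$ given the bath is determined by the bits of $\omega^{-t}$ in $U_{n+rt}$. At time $0$, the wires carrying these bits are outside $U_n$.

By (C$+$), the pattern $Y_{B_n}$ is a function of $Y^{-t}_{B_{n+rt}}$ and of a finite set $V$ of bits of $\omega$. Its conditional law is therefore determined by the bits in $V\cup U_n^c$. It is also determined by the bits in $U_n$, and hence by those in $V\cap U_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stationary}}

\begin{proof}
By Lemma~\ref{lem:finite}, and since $\lambda$ has full support, the conditional law of $Y$ given $\omega$ has a continuous version $\omega\mapsto\nu_\omega$, defined on all of $\Omega$. The marginal of $\nu_\omega$ on $B_n$ depends only on the bits in $U_n$. The identities
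\begin{equation}\label{eq:equivariance}
\nu_{D\omega}=F_0\Gamma_{c(\omega)}\nu_\omega,\qquad\nu_{\sigma^x\omega}=\sigma^x\nu_\omega
\end{equation}
hold almost everywhere by the invariance of $\nu$, and thus everywhere by continuity.

Let $\rho\isdef\nu_0$ be the value at the all-zero bath. That bath is fixed by $D$ and makes no calls, so $\rho$ is invariant under $F_0$ and the shifts.

Let $\omega$ have finitely many non-zero bits, and write $L_t\isdef F_0\Gamma_{c(D^t\omega)}$. Fix $n$. Since $v>r$, the baths $D^{\pm t}\omega$ vanish on $U_{n+rt}$ for all large $t$. For such $t$, the measures $\nu_{D^{\pm t}\omega}$ agree with $\rho$ on $B_{n+rt}$. By \eqref{eq:equivariance}, (C$+$) and (C$-$),
\begin{equation}\label{eq:scattering}
\nu_\omega=L_{-1}L_{-2}\cdots L_{-t}\,\rho
\qquad\text{and}\qquad
\nu_\omega=L_0^{-1}L_1^{-1}\cdots L_{t-1}^{-1}\,\rho
\qquad\text{on }B_n .
\end{equation}

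Take $\omega$ with exactly two non-zero bits, both at the origin: the first bit of layer $\alpha$ in the stream $\e_1$, and the first bit of layer $J+\alpha$ in the stream $-\e_1$. At time $t$, the two non-zero wires lie in the hyperplanes $z\cdot\e_1=\pm vt$. A call needs both of them. So the only call ever made is for $g_\alpha$, at the origin at time $0$. The first identity in \eqref{eq:scattering} gives $\nu_\omega=\rho$, and the second gives $\nu_\omega=g_\alpha^{-1}\rho$. Hence $\rho$ is gate-invariant.

It follows that $\rho$ is invariant under every map $F_0\Gamma_c$. Now \eqref{eq:scattering} gives $\nu_\omega=\rho$ for every $\omega$ with finitely many non-zero bits. Such baths are dense, so $\nu=\lambda\otimes\rho$.
\end{proof}

\section{Fourier analysis method: the bath}
\label{sec:fourier}

To apply Theorem~\ref{thm:stationary}, we need the bath to become uniform. Hellouin de Menibus, Salo and Theyssier~\cite{HelSalThe20} proved that $\Phi$ randomizes harmonically mixing measures without exceptional times. We need a summable rate. As in~\cite{PivYas04,HelSalThe20}, the method is to count the initial bits on which a linear form depends.

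\subsection{Growth of linear forms}

Identify a linear form $\sum_i(p_ia_i+q_ib_i)$ on a wire with the row vector $\pi=(p,q)$ of Laurent polynomials $p=\sum_ip_iZ^i$ and $q=\sum_iq_iZ^i$ over $\FF_2$. Let $|\cdot|$ denote the total number of monomials. Composing a form with $\Phi^t$ multiplies it on the right by the matrix
\[
\Phi^t=\begin{pmatrix}0&1\\1&Z\end{pmatrix}^t=\begin{pmatrix}f_{t-1}&f_t\\f_t&f_{t+1}\end{pmatrix},
\qquad f_0=0,\quad f_1=1,\quad f_{t+1}=Zf_t+f_{t-1}.
\]

\begin{lemma}\label{lem:growth}
For every $\pi\neq0$ and $0\leq\theta<1$, we have $\sum_{t\geq0}\theta^{|\pi\Phi^t|}<\infty$.
\end{lemma}
\begin{proof}
Squaring $\Phi^t$ gives $f_{2t}=Zf_t^2$ and $f_{2t+1}=f_t^2+f_{t+1}^2$. The exponents in $f_t$ all have the parity of $t-1$, so $|f_{2t}|=|f_t|$ and $|f_{2t+1}|=|f_t|+|f_{t+1}|$. This is Stern's diatomic sequence, whose pairs of consecutive terms are all distinct~\cite{CalWil00}. It therefore suffices to show that
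\begin{equation}\label{eq:growth}
|\pi\Phi^t|\geq\gamma\,(|f_t|+|f_{t+1}|)
\end{equation}
for some $\gamma>0$ that depends only on $\pi$.

The matrix with rows $\pi$ and $\pi\Phi$ has determinant $g=p^2+Zpq+q^2$. This is non-zero, because $y^2+Zy+1$ has no root in $\FF_2(Z)$: a root would be a unit of $\FF_2[Z]$, and $1$ is not a root. Multiplying by the adjugate matrix expresses the entries of $g\Phi^t$ as fixed combinations of those of $\pi\Phi^t$ and $\pi\Phi^{t+1}$. Since $|\pi\Phi^{t+1}|\leq2|\pi\Phi^t|$, we get
\[
|gf_t|+|gf_{t+1}|\leq C|\pi\Phi^t|
\]
with $C$ depending only on $\pi$.

It remains to compare $|gf_t|$ with $|f_t|$. We have $f_t=\sum\binom{i+j}{i}Z^i$, summed over $i,j\geq0$ with $i+2j=t-1$. By Lucas' theorem, the coefficient is even when $i$ and $j$ have a binary digit $1$ in the same place. Let $L$ be a power of $2$ such that $L/2$ exceeds the diameter of the set of exponents of $g$.

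Regard $i$ as a real variable, with $j=(t-1-i)/2$. Every interval of length $6L$ contains an interval of length $2L$ on which $j\bmod2L\in[L,2L)$. The latter contains an interval of length $L/2$ on which also $i\bmod2L\in[L,2L)$. This last interval contains no exponent of $f_t$.

The exponents of $f_t$ thus split into groups of diameter at most $6L$, at mutual distance at least $L/2$. After multiplication by $g$, these groups give non-zero polynomials with disjoint sets of exponents. Hence $|gf_t|\geq|f_t|/(6L+1)$, and \eqref{eq:growth} follows.
\end{proof}

\begin{proposition}\label{prop:bath}
For every $\theta<1$ and $n\geq1$, there is a summable sequence $(\varepsilon_t)$, identically zero if $\theta=0$, with the following property. Let $X^0$ be $\theta$-admissible. Let $V$ be a set of at most $n$ bath bits such that any two of them on the same wire are within distance $n$. Condition on all initial coordinates except those of the wires that meet $V$ at time $t$. Then the law of $\omega^t_V$ is almost surely within $\varepsilon_t$ of uniform in total variation.
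\end{proposition}
\begin{proof}
A non-zero linear form in $\omega^t_V$ is the sum of a set $U$ of initial bits on the unconditioned wires. Its restriction $\pi$ to one of these wires is non-zero, and $|U|\geq|\pi\Phi^t|\geq1$. Up to multiplication by a monomial, $\pi$ belongs to a finite set that depends only on $n$. By \eqref{eq:admissible}, the corresponding Fourier coefficient of the conditional law has modulus at most $\theta^{|\pi\Phi^t|}$. The distance to the uniform law is at most the sum of these moduli, of which there are fewer than $2^n$. Lemma~\ref{lem:growth} concludes the proof.
\end{proof}

We can already deduce a version of~\cite[Thm.~4.1]{MarSabTaa19}, for reversible CA, in which the only randomness is in the initial condition.

\begin{corollary}\label{cor:random}
Let $F_0$ be any reversible CA, and let the gates be the transpositions of the symbol at the origin. For every shift-invariant admissible measure $\mu$, the sequence $F^t\mu$ converges in density to the uniform Bernoulli measure on $\X$.
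\end{corollary}
\begin{proof}
Every Ces\`aro limit point is invariant under $F$ and the shifts. Its bath marginal is $\lambda$ by Proposition~\ref{prop:bath}. The only gate-invariant measure is the uniform one, so Theorem~\ref{thm:stationary} and Lemma~\ref{lem:density} apply.
\end{proof}

\subsection{The controls near two sites}

The controls are not independent of the system. However, this cannot be detected by looking near only two sites, however far apart they are.

\begin{proposition}\label{prop:twopoint}
For every $\theta<1$, there is a summable sequence $(\varepsilon_t)$, identically zero if $\theta=0$, with the following property. Let $X^0$ be $\theta$-admissible, let $x,y\in\ZZ^d$, and put $W\isdef(x+B_r)\cup(y+B_r)$. Then the law of $(Y^t_W,c^t_W)$ is within $\varepsilon_t$, in total variation, of the product of the law of $Y^t_W$ with the uniform law.
\end{proposition}
\begin{proof}
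Choose $\xi\in\{\pm\e_1,\pm\e_2\}$ to maximize $(y-x)\cdot\xi$. Then $W\subseteq\{z\cdot\xi\geq x\cdot\xi-r\}$. By (C$+$), the pattern $Y^t_W$, as a function of $X^0$, does not involve the wires of the stream $\xi$ that lie at time $t$ in $\{z\cdot\xi\leq x\cdot\xi+3r\}$.

Suppose first that $(y-x)\cdot\xi\leq2r$. Let $V$ be the set of first bits of the stream $\xi$ on $W$. It lies in the last half-space, and any two of its bits on the same wire are within distance $4r$. The conditioning in Proposition~\ref{prop:bath} fixes $Y^t_W$ and the other three streams. Under it, $c^t_W$ is a translate of $\omega^t_V$, and the claim follows.

Suppose next that $(y-x)\cdot\xi>2r$. Let $V$ be the set of first bits of the stream $\xi$ on $x+B_r$. The conditioning now also fixes $c^t$ on $y+B_r$. So $c^t_{x+B_r}$ is uniform, up to a summable error, given $Y^t_W$ and $c^t_{y+B_r}$. Exchanging $x$ with $y$ and $\xi$ with $-\xi$ shows that $c^t_{y+B_r}$ is uniform, up to the same error, given $Y^t_W$. Adding the two errors gives the claim.
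\end{proof}

\section{\texorpdfstring{$H^{-1}$}{H-1} method: the thermal automaton}
\label{sec:heat}

From now on, $F$ is the thermal automaton of $(\varphi,K)$. Let
\[
\kappa\isdef4^{-J}(1-J4^{-J})^{|B_{2R}|-1}
\]
be the probability that a given gate is granted at a given site under uniform controls. Since $J\geq d$, we have $2d\kappa\leq1$. We write $\Av_\ell f_x$ for the average of a field $f$ over $x+B_\ell$.

\begin{theorem}[Approach to equilibrium]\label{thm:second}
Let $\mu$ be an ergodic admissible measure on $\X$ with energy $a\in(M,K)$. Then $F^t\mu$ converges in density to $\mathcal E(a)$. In particular, if $\Gib_{\beta(a)}=\{\rho\}$, then $F^t\mu\to\lambda\otimes\rho$ along a set of times of density one.
\end{theorem}

\begin{theorem}[Fourier's law]\label{thm:heat}
Let $w_0:\RR^d\to(M,K)$ be continuous and $\ZZ^d$-periodic, and let $\theta<1$. For each $N$, let $X^0$ have a law $\mu_N$ that is $\theta$-admissible and invariant under the shifts in $N\ZZ^d$. Assume that
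\begin{equation}\label{eq:profile}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\ N^{-d}\sum_{x\in[0,N)^d}\E\big|\Av_\ell u^0_x-w_0(x/N)\big|^2=0 .
\end{equation}
Then, for every $\tau\geq0$ and every $f\in C_c^\infty(\RR^d)$,
\[
N^{-d}\sum_xf(x/N)\,u_x^{\lfloor\tau N^2\rfloor}\longrightarrow\int f(y)\,w(\tau,y)\,dy
\]
in probability, where $w$ is the periodic weak solution of
\begin{equation}\label{eq:pde}
\partial_\tau w=\kappa\,\Delta\Theta(w),\qquad w(0,\cdot)=w_0 .
\end{equation}
\end{theorem}

Here $u^t_x$ is the energy at $x$ at time $t$. Condition~\eqref{eq:profile} holds, for instance, for product measures with slowly varying parameters. Since $\Theta(w)$ is a function of the temperature alone, the heat current $-\kappa\nabla\Theta(w)$ is proportional to the temperature gradient.

The two previous sections show that the system is locally gate-invariant. This does not prevent large hot and cold regions from coexisting. To exclude them, we follow a discrete $H^{-1}$ norm of the energy, as Chang and Yau~\cite{ChaYau92} and Funaki and Spohn~\cite{FunSpo97} do for stochastic gradient models. That norm involves only pairs of sites, so Proposition~\ref{prop:twopoint} can replace the independence of the noise.

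We let $I\subset(M,K)$ be the compact interval of values of $w_0$.

\subsection{Gate-invariant measures}

\begin{lemma}\label{lem:gibbs}
Almost all ergodic components of a gate-invariant measure are gate-invariant. If $\rho$ is ergodic and gate-invariant, then its demon bits are i.i.d.\ with mean $p=k(\rho)/K$ and independent of the spins. If moreover $0<p<1$, then $\rho\in\Gib_\beta$ with $e^\beta=(1-p)/p$. Finally, there is a constant $c_0>0$ such that, for all ergodic gate-invariant $\rho$ and all $a\in I$,
\begin{equation}\label{eq:coercive}
\big(u(\rho)-a\big)\big(k(\rho)-\Theta(a)\big)\geq c_0\big(k(\rho)-\Theta(a)\big)^2 .
\end{equation}
\end{lemma}
\begin{proof}
The ergodic components are obtained by conditioning on the frequencies of patterns, which a gate does not change. This proves the first statement.

The translates of the hops and shuffles generate all finite permutations of the demon bits, and they fix the spins. By de Finetti's theorem, the bits are i.i.d.\ given the spins and the frequency $p$ of ones. Ergodicity makes $p$ constant.

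Let $0<p<1$. For a spin move, write $\delta^\pm\isdef\sum_x\max(\pm\delta_x,0)$. Invariance under this move gives, for $n\geq R$,
\[
\rho([s_{B_n}])\,p^{\delta^+}(1-p)^{\delta^-}=\rho([s'_{B_n}])\,(1-p)^{\delta^+}p^{\delta^-}.
\]
Thus $\rho([s'_{B_n}])=e^{-\beta\sum_x\delta_x}\rho([s_{B_n}])$. These are the single-site Gibbs equations, and they imply the Gibbs property~\cite[Chap.~1]{Geo11}.

For $0<p<1$, inequality \eqref{eq:coercive} holds with $c_0=1$ by \eqref{eq:monotone}. If $p=0$, then $k(\rho)=0$ and $u(\rho)\leq M$. If $p=1$, then $k(\rho)=K$ and $u(\rho)\geq K$. In both cases, \eqref{eq:coercive} holds with $c_0=\operatorname{dist}(I,\{M,K\})/K$, which is less than $1$.
\end{proof}

\subsection{The discrete heat equation}

Write $\nabla_if_x\isdef f_{x+\e_i}-f_x$, $\nabla_i^*f_x\isdef f_{x-\e_i}-f_x$ and $\Delta\isdef-\sum_i\nabla_i^*\nabla_i$. Define $N$-periodic deterministic fields by
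\begin{equation}\label{eq:scheme}
w^0_x\isdef w_0(x/N),\qquad w^{t+1}\isdef w^t+\kappa\Delta\Theta(w^t).
\end{equation}
The following properties of this monotone scheme are standard.

\begin{lemma}\label{lem:scheme}
The fields $w^t$ take values in $I$. The averages over a period of $|\nabla_iw^t|$ and of $|w^{t+1}-w^t|$ tend to zero as $N\to\infty$, uniformly in $t$. For every $\tau$, the function $y\mapsto w^{\lfloor\tau N^2\rfloor}_{\lfloor Ny\rfloor}$ converges in $L^1(\RR^d/\ZZ^d)$ to $w(\tau,\cdot)$, where $w$ is the unique $I$-valued periodic weak solution of \eqref{eq:pde}.
\end{lemma}
\begin{proof}
Both $\Theta$ and $a\mapsto a-2d\kappa\Theta(a)$ are non-decreasing. The scheme therefore preserves order. It fixes constants, so it preserves $I$. Two solutions satisfy
\[
|w^{t+1}-\tilde w^{t+1}|\leq|w^t-\tilde w^t|+\kappa\Delta\big|\Theta(w^t)-\Theta(\tilde w^t)\big|,
\]
so their $\ell^1$ distance over a period does not increase. Hence the average of $|w^t_{x+y}-w^t_x|$ is at most the modulus of continuity of $w_0$ at $|y|/N$. Together with \eqref{eq:scheme}, this gives the second statement.

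By the Kolmogorov--Riesz theorem, the rescaled functions stay in a compact subset of $L^1$. Summation by parts shows that their integrals against a smooth function change by $O(N^{-2})$ at each step. By the Arzel\`a--Ascoli theorem, subsequences converge in $L^1$, locally uniformly in $\tau$. Every limit is a weak solution. For two weak solutions $w$ and $\tilde w$, the derivative of $\|w-\tilde w\|^2_{H^{-1}}$ equals $-2\kappa\int(w-\tilde w)(\Theta(w)-\Theta(\tilde w))\leq0$, which proves uniqueness.
\end{proof}

\subsection{The effect of one time step}

Let $\mu_N$ be $\theta$-admissible and $N\ZZ^d$-invariant. Consider the square-integrable random fields $f_x=f_x(X^0)$ that satisfy $f_{x+Ny}(X^0)=f_x(\sigma^{Ny}X^0)$. They form a Hilbert space for
\[
\langle f,g\rangle\isdef N^{-d}\sum_{x\in[0,N)^d}\E[f_xg_x].
\]
Translations act unitarily on this space, so inequalities between Fourier multipliers give inequalities between the corresponding convolution operators. Put $m\isdef N^{-2}$ and $G\isdef(m-\Delta)^{-1}$. We need three facts.
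\begin{enumerate}
\item[(G1)] We have $0\leq mG\leq1$, $\Delta G=mG-1$, and $\|G^{1/2}\sum_i\nabla_i^*f_i\|^2\leq\sum_i\|f_i\|^2$.
\item[(G2)] For fixed $\ell$, we have $\langle f,mGf\rangle\leq\|\Av_\ell f\|^2+o(1)\|f\|^2$ as $N\to\infty$.
\item[(G3)] The kernels of $\nabla_iG$ and $\nabla_iG\nabla_{i'}^*$ have $\ell^1$ norm $O(N)$. The second kernel converges pointwise, as $N\to\infty$, to a limit $b_{ii'}$.
\end{enumerate}
Fact (G1) is read off the multipliers. For (G2), the multiplier of $mG$ is at most $1$ and tends to zero uniformly away from the origin, while that of $\Av_\ell$ is continuous and equals $1$ at the origin.

For (G3), write $G=\int_0^\infty e^{-ms}e^{s\Delta}\,ds$. The kernel of $e^{s\Delta}$ is a product of unimodal probability distributions on $\ZZ$ with maximum $O(s^{-1/2})$. Its gradient thus has $\ell^1$ norm $O(s^{-1/2})$, and integration gives $O(N)$. The pointwise convergence follows by dominated convergence, since the multiplier of $\nabla_iG\nabla_{i'}^*$ is bounded by $1$.

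\begin{lemma}\label{lem:step}
There is a local function $\psi$ on $\Sigma^{\ZZ^d}$ with the following properties.
\begin{enumerate}
\item[(a)] Let $w^t$ and $\vartheta^t$ be uniformly bounded, $N$-periodic deterministic fields such that $w^{t+1}-w^t=\kappa\Delta\vartheta^t$ and $\sup_{t,i}\|\nabla_i\vartheta^t\|\to0$ as $N\to\infty$. Put
\[
z^t\isdef u^t-w^t,\qquad\zeta^t\isdef k^t-\vartheta^t,\qquad q_t\isdef\langle z^t,mGz^t\rangle,\qquad\psi^t_x\isdef\psi(\sigma^xY^t).
\]
Then, uniformly in $t\geq0$, and with $\varepsilon_t$ as in Proposition~\ref{prop:twopoint},
\[
\frac{q_{t+1}-q_t}{m}=\langle\psi^t,1\rangle-2\kappa\langle z^t,\zeta^t\rangle+2\kappa\langle z^t,mG\zeta^t\rangle+O(N\varepsilon_t)+o(1).
\]
\item[(b)] For every ergodic gate-invariant $\rho$, we have $\rho(\psi)=2\kappa\operatorname{Cov}_\rho(u_0,k_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the superscript $t$. Let $j_{i,x}$ be the energy carried from $x$ to $x+\e_i$ at step $t$. It equals $\eta_{x,l}-\eta_{x+\e_i,l}$ if the hop $(i,l)$ is granted at $x$, and it is zero if no hop in direction $i$ is granted there. It is a bounded function of $Y$ and $c$ on $x+B_r$. Only hops change the energies, so
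\[
\iota\isdef u^{t+1}-u^t=\sum_i\nabla_i^*j_i .
\]
For fixed $Y$ and uniform controls, the mean of $j_i$ is $-\kappa\nabla_ik$. Under the same conditions, let $\gamma_{ii'y}(Y)$ be the covariance of $j_{i,0}$ and $j_{i',y}$. This is a local function, and it vanishes for $y\notin B_{2r}$.

Let $\chi\isdef z^{t+1}-z^t=\iota-\kappa\Delta\vartheta$. Then $(q_{t+1}-q_t)/m=2\langle z,G\chi\rangle+\langle\chi,G\chi\rangle$.

\emph{The linear term.} We have $\langle z,G\iota\rangle=\sum_i\langle\nabla_iGz,j_i\rangle$. By Proposition~\ref{prop:twopoint}, replacing $j_{i,x}$ by $-\kappa\nabla_ik_x$ in $\E[z_yj_{i,x}]$ costs $O(\varepsilon_t)$, uniformly in $x$ and $y$. By (G3), the total cost is $O(N\varepsilon_t)$. Therefore
\[
\langle z,G\chi\rangle=\kappa\langle z,G\Delta\zeta\rangle+O(N\varepsilon_t)
=-\kappa\langle z,\zeta\rangle+\kappa\langle z,mG\zeta\rangle+O(N\varepsilon_t).
\]

\emph{The quadratic term.} By (G1), $\|G^{1/2}\iota\|=O(1)$ and $\|G^{1/2}\Delta\vartheta\|=o(1)$. Hence
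\[
\langle\chi,G\chi\rangle=\sum_{i,i'}\langle j_i,\nabla_iG\nabla_{i'}^*j_{i'}\rangle+o(1).
\]
Proposition~\ref{prop:twopoint} gives
\[
\E[j_{i,x}\,j_{i',x+y}]=\kappa^2\,\E[\nabla_ik_x\,\nabla_{i'}k_{x+y}]+\E[\gamma_{ii'y}(\sigma^xY)]+O(\varepsilon_t).
\]
The errors again contribute $O(N\varepsilon_t)$. By (G1), the first terms contribute
\[
\kappa^2\langle\Delta k,G\Delta k\rangle
=\kappa^2\sum_i\|\nabla_ik\|^2+\kappa^2m\langle k,(mG-1)k\rangle
=\kappa^2\sum_i\|\nabla_ik\|^2+O(m).
\]
The second terms involve only $y\in B_{2r}$, where the kernel converges to $b_{ii'}$. We conclude that $\langle\chi,G\chi\rangle=\langle\psi^t,1\rangle+O(N\varepsilon_t)+o(1)$, where
\[
\psi\isdef\kappa^2\sum_i(k_{\e_i}-k_0)^2+\sum_{i,i'}\sum_{y\in B_{2r}}b_{ii'}(y)\,\gamma_{ii'y}.
\]
This proves (a).

For (b), apply (a) to $\mu_N=\lambda\otimes\rho$, with the constant fields $w=u(\rho)$ and $\vartheta=k(\rho)$. This measure is $F$-invariant and $0$-admissible, so $q_{t+1}=q_t$ and $\varepsilon_t=0$. The field $\zeta$ is i.i.d.\ and centred, so $\langle z,mG\zeta\rangle\to0$ by (G2) and the Cauchy--Schwarz inequality. Letting $N\to\infty$ gives the claim.
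\end{proof}

\subsection{Proof of Theorems~\ref{thm:second} and~\ref{thm:heat}}

Assume the hypotheses of Theorem~\ref{thm:heat}. We apply Lemma~\ref{lem:step} with $w^t$ given by \eqref{eq:scheme} and $\vartheta^t=\Theta(w^t)$, as Lemma~\ref{lem:scheme} allows. Define finite measures on $\X\times I$ by
\[
\Lambda_{N,t}\isdef m\sum_{t'<t}N^{-d}\sum_{x\in[0,N)^d}\operatorname{Law}\big(\sigma^xX^{t'},\,w^{t'}_x\big).
\]

\begin{proposition}\label{prop:main}
For every $\tau>0$, we have $\max_{t\leq\tau N^2}q_t\to0$ as $N\to\infty$. Moreover, if $t_N\leq\tau N^2$, then every limit point of $\Lambda_{N,t_N}$ is a mixture of measures $\lambda\otimes\rho\otimes\delta_a$ with $\rho\in\Gib_{\beta(a)}$.
\end{proposition}
\begin{proof}
\emph{Step 1: local equilibrium.} Let $\Lambda$ be a limit point of $\Lambda_{N,t_N}$. Its mass is at most $\tau$. By Lemma~\ref{lem:scheme}, the field $w^t_x$ changes by $o(1)$ on average under a unit step in space or time. Hence $\Lambda$ is invariant under $F$ and the shifts, acting on the first coordinate. By Proposition~\ref{prop:bath}, its marginal on $\Omega\times I$ is the product of $\lambda$ with a measure on $I$. We disintegrate over $a\in I$ and apply Theorem~\ref{thm:stationary} and Lemma~\ref{lem:gibbs}. This gives
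\[
\Lambda=\int\lambda\otimes\rho\otimes\delta_a\;\Pi(d\rho,da),
\]
where $\rho$ is $\Pi$-almost surely ergodic and gate-invariant.

Consider the continuous function
\[
\Psi_\ell(Y,a)\isdef\psi(Y)-2\kappa(u_0-a)\big(k_0-\Theta(a)\big)+\kappa c_0\big(\Av_\ell k_0-\Theta(a)\big)^2 .
\]
By Lemma~\ref{lem:step}(b), the $\rho$-mean of its first two terms is $-2\kappa(u(\rho)-a)(k(\rho)-\Theta(a))$. The demon bits are i.i.d., so $\Av_\ell k_0$ has variance at most $K/|B_\ell|$. Using \eqref{eq:coercive}, we get
\begin{equation}\label{eq:dissipation}
\Lambda(\Psi_\ell)\leq-\kappa c_0\int\big(k(\rho)-\Theta(a)\big)^2\,d\Pi+\frac{C}{|B_\ell|},
\qquad C\isdef\kappa c_0K\tau .
\end{equation}
The sequence $t_N$ is arbitrary. By compactness,
\begin{equation}\label{eq:uniform}
\limsup_{N\to\infty}\ \max_{t\leq\tau N^2}\Lambda_{N,t}(\Psi_\ell)\leq C/|B_\ell| .
\end{equation}

\emph{Step 2: Gronwall's inequality.} Fix $\ell$. The Cauchy--Schwarz inequality and (G2) give
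\[
2\langle z^t,mG\zeta^t\rangle\leq q_t/c_0+c_0\langle\zeta^t,mG\zeta^t\rangle\leq q_t/c_0+c_0\|\Av_\ell\zeta^t\|^2+o(1).
\]
By Lemma~\ref{lem:scheme}, replacing $\Av_\ell\zeta^t$ by $\Av_\ell k^t-\Theta(w^t)$ costs another $o(1)$. Now sum the identity of Lemma~\ref{lem:step}(a) over time. The terms $O(mN\varepsilon_t)$ add up to $O(1/N)$, because $(\varepsilon_t)$ is summable. Also, $q_0\to0$ by \eqref{eq:profile} and (G2). Thus, uniformly in $t\leq\tau N^2$,
\begin{equation}\label{eq:gronwall}
0\leq q_t\leq\frac{\kappa m}{c_0}\sum_{t'<t}q_{t'}+\Lambda_{N,t}(\Psi_\ell)+o(1).
\end{equation}
From \eqref{eq:uniform} and Gronwall's inequality, we get $\limsup_N\max_{t\leq\tau N^2}q_t\leq Ce^{\kappa\tau/c_0}/|B_\ell|$. Letting $\ell\to\infty$ proves the first statement.

\emph{Step 3: the temperature.} With the first statement in hand, \eqref{eq:gronwall} shows that $\Lambda(\Psi_\ell)\geq0$ for every $\ell$. By \eqref{eq:dissipation}, we have $k(\rho)=\Theta(a)$ for $\Pi$-almost every $(\rho,a)$. Lemma~\ref{lem:gibbs} then gives $\rho\in\Gib_{\beta(a)}$.
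\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $t=\lfloor\tau N^2\rfloor$ and $g\isdef N^2(m-\Delta)[f(\cdot/N)]$. The field $g$ is bounded and supported in a bounded number of periods, uniformly in $N$. Summation by parts gives $\sum_xf(x/N)z^t_x=\sum_xg_x(mGz^t)_x$. Hence, for a constant $C_f$,
\[
\E\Big|N^{-d}\sum_xf(x/N)(u^t_x-w^t_x)\Big|\leq C_f\|mGz^t\|\leq C_f\sqrt{q_t}.
\]
This tends to zero by Proposition~\ref{prop:main}. Lemma~\ref{lem:scheme} identifies the limit of the deterministic term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $\mu_N=\mu$ and $w_0\equiv a$. Condition \eqref{eq:profile} is the mean ergodic theorem. The $\X$-marginal of $\Lambda_{N,N^2}$ is the Ces\`aro average of $F^t\mu$ over $t<N^2$. Since $(N+1)^2/N^2\to1$, Proposition~\ref{prop:main} shows that all Ces\`aro limit points lie in
\[
\mathcal K\isdef\{\lambda\otimes\rho:\rho\in\Gib_{\beta(a)}\}.
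\]
As $\lambda$ is mixing, the ergodic components of $\lambda\otimes\rho$ are the products of $\lambda$ with those of $\rho$. So Lemma~\ref{lem:density} applies, and $F^t\mu$ converges to $\mathcal K$ in density. Every $F^t\mu$ has energy $a$, and the energy is a continuous function of the measure. Therefore $F^t\mu$ converges in density to $\mathcal E(a)$.
\end{proof}

\section{Open problems}
\label{sec:open}

Four questions are left open by our arguments.

\begin{openproblem}
Prove approach to equilibrium for a reversible CA with a conserved energy and no autonomous bath.
\end{openproblem}
\noindent The natural candidates are Q2R and the automaton of Creutz. An intermediate step would be to let the system act back on the wires.

\begin{openproblem}
Does Theorem~\ref{thm:second} hold without exceptional times, and at what rate?
\end{openproblem}
\noindent Our proof gives no rate, because it uses Theorem~\ref{thm:stationary} through a compactness argument.

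\begin{openproblem}
For full-support Bernoulli initial measures, can the restriction $a\in(M,K)$ be removed?
\end{openproblem}
\noindent The restriction serves to exclude frozen states in \eqref{eq:coercive}.

\begin{openproblem}
Is there a one-dimensional analogue of Theorem~\ref{thm:second} that allows a biased initial bath?
\end{openproblem}
\noindent Proposition~\ref{prop:twopoint} relies on the wires being scrambled in a direction transverse to their motion.

\begin{thebibliography}{99}
\small
\bibitem{AglCasVez09} E.~Agliari, M.~Casartelli and A.~Vezzani. Energy transport in an Ising disordered model. \emph{J. Stat. Mech.}, 2009.
\bibitem{AviVia10} A.~Avila and M.~Viana. Extremal Lyapunov exponents: an invariance principle and applications. \emph{Invent. Math.} 181, 2010.
\bibitem{BonLebRey00} F.~Bonetto, J.~L. Lebowitz and L.~Rey-Bellet. Fourier's law: a challenge to theorists. In \emph{Mathematical Physics 2000}. Imperial College Press, 2000.
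\bibitem{BriKup13} J.~Bricmont and A.~Kupiainen. Diffusion in energy conserving coupled maps. \emph{Comm. Math. Phys.} 321, 2013.
\bibitem{BunSin81} L.~A. Bunimovich and Ya.~G. Sinai. Statistical properties of Lorentz gas with periodic configuration of scatterers. \emph{Comm. Math. Phys.} 78, 1981.
\bibitem{CalWil00} N.~Calkin and H.~S. Wilf. Recounting the rationals. \emph{Amer. Math. Monthly} 107, 2000.
\bibitem{CanLivOll23} G.~Canestrari, C.~Liverani and S.~Olla. Heat equation from a deterministic dynamics. arXiv:2310.13338.
\bibitem{ChaYau92} C.-C. Chang and H.-T. Yau. Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium. \emph{Comm. Math. Phys.} 145, 1992.
\bibitem{Cre86} M.~Creutz. Deterministic Ising dynamics. \emph{Ann. Physics} 167, 1986.
\bibitem{FriFunLeb94} J.~Fritz, T.~Funaki and J.~L. Lebowitz. Stationary states of random Hamiltonian systems. \emph{Probab. Theory Related Fields} 99, 1994.
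\bibitem{FunSpo97} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185, 1997.
\bibitem{Geo11} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 2nd edition, 2011.
\bibitem{HelSalThe20} B.~Hellouin de Menibus, V.~Salo and G.~Theyssier. Characterizing asymptotic randomization in abelian cellular automata. \emph{Ergodic Theory Dynam. Systems} 40, 2020. arXiv:1703.07289.
\bibitem{KapRad26} A.~Kapustin and D.~Radamovich. Chaos and thermalization in Clifford-Floquet dynamics. arXiv:2601.00511.
\bibitem{KarTaa15} J.~Kari and S.~Taati. Statistical mechanics of surjective cellular automata. \emph{J. Stat. Phys.} 160, 2015. arXiv:1311.2319.
\bibitem{Led86} F.~Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186. Springer, 1986.
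\bibitem{Lef15} R.~Lefevere. Fick's law in a random lattice Lorentz gas. \emph{Arch. Ration. Mech. Anal.} 216, 2015.
\bibitem{Lin84} D.~A. Lind. Applications of ergodic theory and sofic systems to cellular automata. \emph{Physica D} 10, 1984.
\bibitem{MaaMar99} A.~Maass and S.~Mart\'inez. Time averages for some classes of expansive one-dimensional cellular automata. In \emph{Cellular Automata and Complex Systems}. Kluwer, 1999.
\bibitem{MarSabTaa19} I.~Marcovici, M.~Sablik and S.~Taati. Ergodicity of some classes of cellular automata subject to noise. \emph{Electron. J. Probab.} 24, no.~41, 2019. arXiv:1712.05500.
\bibitem{MarTaa26} I.~Marcovici and S.~Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904.
\bibitem{MedKloPro17} M.~Medenjak, K.~Klobas and T.~Prosen. Diffusion in deterministic interacting lattice systems. \emph{Phys. Rev. Lett.} 119, 2017.
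\bibitem{Miy79} M.~Miyamoto. An equilibrium state for a one-dimensional life game. \emph{J. Math. Kyoto Univ.} 19, 1979.
\bibitem{OllVarYau93} S.~Olla, S.~R.~S. Varadhan and H.-T. Yau. Hydrodynamical limit for a Hamiltonian system with weak noise. \emph{Comm. Math. Phys.} 155, 1993.
\bibitem{PivYas04} M.~Pivato and R.~Yassawi. Limit measures for affine cellular automata, I and II. \emph{Ergodic Theory Dynam. Systems} 22, 2002, and 24, 2004.
\bibitem{Taa15} S.~Taati. Statistical equilibrium in deterministic cellular automata. In \emph{Probabilistic Cellular Automata}. Springer, 2018. arXiv:1505.06464.
\bibitem{Tak90} S.~Takesue. Fourier's law and the Green--Kubo formula in a cellular-automaton model. \emph{Phys. Rev. Lett.} 64, 1990.
\bibitem{TofMar87} T.~Toffoli and N.~Margolus. \emph{Cellular Automata Machines}. MIT Press, 1987.
\bibitem{Vic84} G.~Y. Vichniac. Simulating physics with cellular automata. \emph{Physica D} 10, 1984.
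\end{thebibliography}

\end{document}
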